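\documentclass{article}
\usepackage{amssymb,amsmath}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\medskip\refstepcounter{punct}{\bf\thepunct. #1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\def\R{\mathbb R} \def\C{\mathbb C} \def\one{\mathbf 1}
\def\Gms{\mathrm{Gms}} \def\Pol{\mathrm{Pol}}
\def\cA{\mathcal A} \def\cB{\mathcal B} \def\cK{\mathcal K}
\def\frP{\mathfrak P} \def\frQ{\mathfrak Q} \def\frA{\mathfrak A}
\def\frB{\mathfrak B} \def\frp{\mathfrak p} \def\frq{\mathfrak q}
\def\fre{\mathfrak e} \def\frm{\mathfrak m} \def\frt{\mathfrak t}
\def\fra{\mathfrak a} \def\frb{\mathfrak b}
\def\la{\langle} \def\ra{\rangle} \def\wt{\widetilde}
\def\le{\leqslant} \def\ge{\geqslant}
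\def\phi{\varphi} \def\epsilon{\varepsilon}
\def\qed{\hfill$\square$\par\smallskip}

\begin{document}

\begin{center}
\Large\bf On representations of the group of transformations leaving a measure quasi-invariant
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small We classify all unitary representations of the group $\Gms$ of nonsingular transformations of a Lebesgue space. We also classify its completely irreducible representations in reflexive Banach spaces of nontrivial type. They are the symmetry components of tensor products of the Mellin--Markov transforms $T_u$. The parameters that occur in spaces of type $p$ and cotype $q$ fill the strip $1/q\le\Re u\le 1/p$.}

\section{Aims of the work}

\punct{The group $\Gms$ and its boundary.}
Let $A=[0,1]$, let $\alpha$ be the Lebesgue measure, and let $\R^\times$ be the group of positive reals. The group $G=\Gms(A)$ consists of the bijections of $A$, defined a.s., that preserve the class of $\alpha$. We write products from left to right: $(gh)(a)=h(g(a))$. For $0<\Re u<1$ the group acts isometrically in $L^{1/\Re u}(A)$ by
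$$
T_u(g)f(a)=f(g(a))\,g'(a)^u,
$$
where $g'$ is the Radon--Nikodym derivative. All these actions induce the same Polish topology on $G$, from either the weak or the strong operator topology \cite[Proposition 1.2]{N3}. A {\it representation} always means a strongly continuous representation by bounded operators in a complex Banach space.

Neretin \cite{N2} showed that $G$ is dense in the semigroup $\Pol(A,A)$ of polymorphisms, which are certain measures on $A\times A\times\R^\times$. He proved that each $T_u$ extends to this semigroup, and called the resulting family the Mellin--Markov transform. The motivating theorem of \cite{N2}, which goes back to \cite{N1}, says that every unitary representation of $G$ extends to $\Pol(A,A)$. It describes neither the representations nor their extensions. We describe both, in Hilbert spaces and in a wide class of Banach spaces. The answer is that the transforms $T_u$ generate everything.

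\punct{The representations $T_\pi$.}
Let $W_n=(\R^\times)^n\rtimes S_n$ be the group of matrices $d(t)w_\sigma$. Here $d(t)=\mathrm{diag}(t_1,\dots,t_n)$ with $t_i>0$, and $w_\sigma$ is the permutation matrix with units at the places $(i,\sigma(i))$. The group $W_0$ is trivial. Permutation matrices act on $A^n$ by $(w_\sigma a)_i=a_{\sigma(i)}$.

Let $\pi$ be a representation of $W_n$ in a space $V$. A function $F:A^n\to V$ is {\it equivariant} if $F(w_\sigma a)=\pi(w_\sigma)F(a)$. The group $G$ acts on equivariant functions by
\begin{equation}\label{eq:Tpi}
T_\pi(g)F(a)=\pi\bigl(d(g'(a_1),\dots,g'(a_n))\bigr)\,F\bigl(g(a_1),\dots,g(a_n)\bigr).
\end{equation}

The main special case is the following. Take $u=(u_1,\dots,u_n)$ with $0<\Re u_j<1$, arranged so that equal entries are adjacent. Let $S_u\subset S_n$ be the stabilizer of $u$, and let $\lambda$ be an irreducible unitary representation of $S_u$ in a space $Z$. Put $r_j=1/\Re u_j$. The product $T_{u_1}\otimes\dots\otimes T_{u_n}$ acts isometrically in
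\begin{equation}\label{eq:mixed}
L^{r_1}\bigl(A;L^{r_2}(A;\dots L^{r_n}(A;Z)\dots)\bigr).
\end{equation}
Let $T_{u,\lambda}$ be its restriction to the functions satisfying $f(wa)=\lambda(w)f(a)$ for $w\in S_u$. For $n=0$ this is the trivial representation.

\punct{Unitary representations.}
Let $\tau$ be a unitary representation of $W_n$ in $V$, and put $\pi=|\det|^{1/2}\tau$. Then (\ref{eq:Tpi}) defines a unitary representation $U_\tau$ of $G$ in the equivariant part of $L^2(A^n;V)$.

\begin{theorem}\label{th:unitary}
{\rm a)} Every unitary representation of $G$ is unitarily equivalent to a sum $\bigoplus_{n\ge0}U_{\tau_n}$, where $\tau_n$ is a unitary representation of $W_n$, possibly zero.

{\rm b)} The intertwining operators $\bigoplus U_{\tau_n}\to\bigoplus U_{\tau'_n}$ are exactly the bounded sequences of intertwining operators $\tau_n\to\tau'_n$, applied to values of functions. In particular, the $\tau_n$ are unique up to equivalence.

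{\rm c)} The group $G$ is of type {\rm I}. Its irreducible unitary representations are the $T_{u,\lambda}$ with $\Re u_1=\dots=\Re u_n=1/2$.
\end{theorem}

\punct{Representations in Banach spaces.}
A Banach space has {\it type} $p\in[1,2]$, respectively {\it cotype} $q\in[2,\infty)$, if the first, respectively the second, of the inequalities
$$
\mathbb E\Bigl\|\sum\pm x_k\Bigr\|\le C\Bigl(\sum\|x_k\|^p\Bigr)^{1/p},\qquad
\Bigl(\sum\|x_k\|^q\Bigr)^{1/q}\le C\,\mathbb E\Bigl\|\sum\pm x_k\Bigr\|
$$
holds for all finite families of vectors. Here $\mathbb E$ is the average over signs. We call a space {\it admissible} if it is reflexive and has some type $p>1$.

The following facts are standard, see \cite{HNVW}. Uniformly convex spaces are admissible. An admissible space has some finite cotype, and its closed subspaces and quotients are admissible. If $Y$ is reflexive of type $p$ and cotype $q$, and $1<r<\infty$, then $L^r(Y)$ is reflexive of type $\min(p,r)$ and cotype $\max(q,r)$.

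Representations in $E$ and $E'$ are {\it Naimark equivalent} if some closed invariant subspace of $E\oplus E'$ is the graph of an injective operator with dense domain and dense range. A representation in $E\ne0$ is {\it completely irreducible} if its operators span a weakly dense subspace in the algebra of all bounded operators. For unitary representations this is the usual irreducibility.

We say that a representation $\pi$ of $W_n$ is {\it moderate} if for some $\epsilon\in(0,1/2]$
\begin{equation}\label{eq:moderate}
\|\pi(d(t))\|\le C\prod_i\max(t_i^{\epsilon},t_i^{1-\epsilon}).
\end{equation}

\begin{theorem}\label{th:banach}
Let $\rho$ be a representation of $G$ in an admissible space $E$.

{\rm a)} There are canonical bounded projections $Q_0,Q_1,\dots$ commuting with $\rho$, with $Q_nQ_m=0$ for $n\ne m$. Their ranges $E_n$ span a dense subspace, and their kernels have zero intersection.

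{\rm b)} A complemented subspace $V_n\subset E_n$ carries a moderate representation $\pi_n$ of $W_n$, the {\rm symbol} of $\rho|_{E_n}$. Closed invariant subspaces of $E_n$ correspond bijectively to those of $V_n$. The representation $\rho|_{E_n}$ is Naimark equivalent to $T_{\pi_n}$ acting in an admissible space of equivariant functions.

{\rm c)} Every moderate representation of $W_n$ in an admissible space is isomorphic to a symbol.
\end{theorem}

\begin{theorem}\label{th:irreducible}
Let $1<p\le2\le q<\infty$. Up to Naimark equivalence, the completely irreducible representations of $G$ in reflexive spaces of type $p$ and cotype $q$ are exactly the $T_{u,\lambda}$ with
$$
1/q\le\Re u_j\le1/p\qquad\text{for all $j$}.
$$
Two of them are Naimark equivalent if and only if they have the same $n$ and their pairs $(u,\lambda)$ are conjugate under $S_n$.
\end{theorem}

The extension of $T_\pi$ to polymorphisms is given by the explicit integral (\ref{eq:model}). For $T_{u,\lambda}$ it is the restriction of $T_{u_1}(\frP)\otimes\dots\otimes T_{u_n}(\frP)$.

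The assumption on the type cannot be dropped.

\begin{proposition}\label{pr:exotic}
The group $G$ has completely irreducible representations in reflexive spaces that are not Naimark equivalent to any representation in an admissible space.
\end{proposition}

\punct{Earlier work.}
For groups of {\it measure preserving} transformations, the unitary representations were classified in \cite{N1}. Double cosets of $\Gms$ and biinvariant functions on it were described in \cite{N3}. By the results of Ben Yaacov and Tsankov \cite{BT}, $\Gms$ is Roelcke precompact, and its Roelcke and weakly almost periodic compactifications coincide. Section 2 is an explicit version of these facts and of constructions from \cite{N2}. To our knowledge, no classification was known for $\Gms$ itself, even in the unitary case.

Representations of the form (\ref{eq:Tpi}) are familiar for diffeomorphism groups \cite{VGG}. Solecki's classification \cite{Sol} for the group of circle-valued measurable functions also involves only finite configurations of points.

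Several ideas below are borrowed. The use of a semigroup of contractions and of its center follows Olshanski \cite{Ols}. Lemma \ref{l:pisier} and its proof are due to Pisier \cite{Pis}. The symbol is an analog of the Schur functor \cite{Gre}. The use of polynomial identities in Proposition \ref{pr:corr} is due to Godement \cite{God}. The key new step is Theorem \ref{th:poly}: on each $E_n$ the representation is a polynomial function of a polymorphism.

\punct{Plan of the paper.}
In \S2 we enlarge $\Pol(A,A)$ to a compact convex semigroup and extend representations to it. In \S3 we construct the projections $Q_n$ and prove polynomiality. The symbol is studied in \S4. In \S5 we compute the symbols of the $T_\pi$ and prove the statements above.

\section{Preliminaries. The semigroup $\Gamma$}

\punct{Definition.}
Let $\Gamma$ be the set of positive measures $\frP$ on $A\times A\times\R^\times$, with coordinates $(a,b,t)$, such that

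\smallskip
$1^\circ$. the $a$-marginal of $\frP$ is at most $\alpha$;

$2^\circ$. the $b$-marginal of $t\cdot\frP$ is at most $\alpha$.
\smallskip

Polymorphisms are the elements for which both conditions are equalities. We identify $g\in G$ with the image of $\alpha$ under $a\mapsto(a,g(a),g'(a))$, and write $\one$ for the unit of $G$. Equip $\Gamma$ with the vague topology, defined by continuous compactly supported test functions. Conditions $1^\circ$, $2^\circ$ are closed. Hence $\Gamma$ is a compact metrizable convex set containing $0$.

For measurable $M,N\subset A$, let $\frp[M\times N]$ be the $t$-marginal of the restriction of $\frP$ to $M\times N\times\R^\times$. The measure $\max(1,t)\,\frp[M\times N]$ has mass at most $2$. It is vaguely continuous in $\frP$. Indeed, by $1^\circ$, $2^\circ$, replacing the indicators $1_M$, $1_N$ by $L^1$-close continuous functions with values in $[0,1]$ causes an error that is small uniformly in $\frP$. Consequently,
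\begin{equation}\label{eq:cont}
\frP\mapsto\int\phi(t_1,\dots,t_n)\prod_i d\frp[M_i\times N_i](t_i)
\end{equation}
is continuous on $\Gamma$ whenever $\phi(t)/\prod\max(1,t_i)$ belongs to $C_0((\R^\times)^n)$.

As in \cite{N2}, the H\"older inequality shows that
$$
\int_A f_1\cdot T_u(\frP)f_2\,d\alpha=\int f_1(a)f_2(b)\,t^u\,d\frP(a,b,t)
$$
defines a contraction $T_u(\frP)$ of $L^{1/\Re u}$. By (\ref{eq:cont}) it is weakly continuous in $\frP$ for $0<\Re u<1$. By uniqueness for the Fourier transform, the operators with $\Re u=1/2$ determine $\frP$. Thus $\frP\mapsto(T_u(\frP))_{\Re u=1/2}$ is an affine homeomorphism onto its image. In particular, $\Gamma$ induces the usual topology on $G$.

\punct{The product.}
Let $G^0\subset G$ be the subgroup of transformations whose derivative takes finitely many values.

\begin{lemma}\label{l:dense}
$G^0$ is dense in $\Gamma$.
\end{lemma}

{\sc Proof.} Fix $\frP$, a finite partition of $A$ into intervals $Y_i$, and $K>1$. It suffices to approximate the measures $\frp[Y_i\times Y_j]$ on finitely many test functions supported in $[1/K,K]$. Restrict these measures to $[1/K,K]$, cut this segment into short intervals, and move the mass of each interval to its barycenter. Then multiply by a constant slightly less than $1$. We obtain finitely supported approximations $\frq_{ij}$ with
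$$
\sum_j\int d\frq_{ij}<\alpha(Y_i),\qquad \sum_i\int t\,d\frq_{ij}<\alpha(Y_j).
$$
For each atom of $\frq_{ij}$, of mass $m$ at a point $t$, map a subset of $Y_i$ of measure $m$ onto a subset of $Y_j$ of measure $mt$ with constant derivative. The sources can be chosen disjoint, and so can the targets.

The unused parts $B$, $B'$ of the source and the target have positive measure. Split them as $B_1\cup B_2$ and $B_1'\cup B_2'$, with $\alpha(B_2)$ and $\alpha(B_1')$ positive and very small. Map $B_k$ onto $B_k'$ with constant derivative. These two derivatives lie outside $[1/K,K]$, so they do not contribute. \qed

The weak closure of a group of unitary operators is closed under products and adjoints, and the same holds for families of operators. So $\Gamma$ has a separately continuous associative product and a continuous involution, determined by
$$
T_u(\frP\frQ)=T_u(\frP)T_u(\frQ),\qquad T_u(\frP^\star)=T_u(\frP)^*\qquad(\Re u=1/2).
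$$
For polymorphisms, $\frP\frQ$ is the product $\frQ\circ\frP$ of \cite{N2}. Let $\cA_+$ be the cone generated by $\Gamma$, and let $\cA$ be its complex linear span. The product extends bilinearly to $\cA$. All identities in $\cA$ below are checked by applying $T_u$.

\punct{Extension of representations.}

\begin{lemma}\label{l:roelcke}
Let $U$ be a neighborhood of $\one$ in $G$. Every $\frP\in\Gamma$ has a neighborhood $O$ such that $h\in UgU$ for all $g,h\in O\cap G$.
\end{lemma}

{\sc Proof.} Take a finite partition $A=\cup Y_i$ and $\delta\in(0,1)$. Call $k\in G$ {\it small} if, outside a set of measure $\le\delta$, it keeps each point in its cell and satisfies $|\ln k'|\le\delta$. For such $k$ we have $\la T_{1/2}(k)1_{Y_i},1_{Y_i}\ra\ge e^{-\delta/2}(\alpha(Y_i)-\delta)$. So we can choose the partition and $\delta$ in such a way that $U$ contains all small elements.

Take $K>2/\delta$ and cut $[1/K,K]$ into intervals $J$ of logarithmic length $\le\delta$. Choose all endpoints, including $K^{\pm1}$, outside the atoms of $\frp[A\times A]$. Each $g\in G$ splits $A$ into pieces of three kinds:
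\begin{gather*}
\{a\in Y_i:\ g(a)\in Y_j,\ g'(a)\in J\},\\
\{a\in Y_i:\ g'(a)<1/K\},\qquad \{a:\ g(a)\in Y_j,\ g'(a)>K\}.
\end{gather*}
Define the {\it size} of a subset $D$ of a piece as $\alpha(D)$ for the first two kinds and as $\alpha(g(D))$ for the third. As $g\to\frP$, the sizes of the pieces tend respectively to
$$
\frp[Y_i\times Y_j](J),\qquad \alpha(Y_i)-\int_{1/K}^\infty d\frp[Y_i\times A],\qquad
\alpha(Y_j)-\int_0^K t\,d\frp[A\times Y_j].
$$
This follows from (\ref{eq:cont}) and the choice of endpoints.

Put $\eta=\delta/(6K)$. Choose $O$ so that, for $g,h\in O\cap G$, the sizes of corresponding pieces differ by less than $\eta$ in total. In each pair of corresponding pieces choose subsets $D^g$, $D^h$ whose size is $1-\eta$ times the smaller of the two sizes. For each of $g$, $h$ the discarded set has positive measure and total size at most $3\eta$.

Define $k\in G$ as follows. It sends each $D^h$ onto $D^g$. For the first two kinds it preserves measure. For the third kind we require that $g\circ k\circ h^{-1}:h(D^h)\to g(D^g)$ preserve measure. Between the discarded sets, $k$ is an arbitrary nonsingular bijection. Put $l=h\circ k^{-1}\circ g^{-1}$, so that $h=kgl$.

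The pieces of the third kind have total measure $\le1/K$. Hence $k$ preserves cells and measure outside a set of measure $\le1/K+3\eta$. On the sets $g(D^g)$ of the first and third kinds, $l$ preserves cells and $|\ln l'|\le\delta$. The complement of these sets has measure $\le1/K+3K\eta$. Thus $k$ and $l$ are small. \qed

\begin{proposition}\label{pr:extension}
A representation $\rho$ of $G$ in a reflexive space $E$ is bounded. It extends uniquely to a weakly continuous multiplicative map on $\Gamma$. If $\rho$ is unitary, then $\rho(\frP^\star)=\rho(\frP)^*$.
\end{proposition}

{\sc Proof.} Since $G$ is metrizable, the uniform boundedness principle shows that $\rho$ is bounded on a neighborhood $U$ of $\one$. By Lemma \ref{l:roelcke} and compactness, finitely many sets $UgU$ cover $G$. So $\rho$ is bounded, and it is isometric for an equivalent norm.

On the isometry group of a reflexive space the weak and strong operator topologies coincide \cite[Theorem 2.8]{M1}. Hence $k\mapsto\rho(k)^*\xi$ is norm continuous for $\xi\in E^*$. We have
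$$
\la\rho(kgl)x,\xi\ra=\la\rho(g)\rho(l)x,\rho(k)^*\xi\ra .
$$
By Lemma \ref{l:roelcke}, each matrix element of $\rho$ has zero oscillation at every point of $\Gamma$, and so extends continuously. By reflexivity the extensions define contractions $\rho(\frP)$. The algebraic identities pass from $G$ to $\Gamma$ by separate continuity. \qed

From now on we use a norm in which $\rho(\Gamma)$ consists of contractions. Let $\cB_\rho$ be the weakly closed linear span of $\rho(G)$. It is an algebra, it contains $\rho(\Gamma)$, and it preserves every closed invariant subspace.

\section{Homogeneous representations}

In this section $\rho$ is a representation of $G$ in an admissible space $E$.

\punct{Commuting projections.}
The next lemma is the core of Pisier's $K$-convexity theorem \cite{Pis}, and it uses an argument of Kato \cite{Kat}. We recall the proof, since we need constants independent of the projections.

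\begin{lemma}\label{l:pisier}
There are a connected open set $\Omega\subset\C$ containing $[0,1)$ and a constant $C$ such that, for all $N$ and all commuting contractive projections $P_1,\dots,P_N$ in $E$,
$$
\Bigl\|\prod_j\bigl(P_j+\zeta(1-P_j)\bigr)\Bigr\|\le C\qquad(\zeta\in\Omega).
$$
\end{lemma}

{\sc Proof.} Write $P_I=\prod_{j\in I}P_j$. First, for some $k$ depending only on $E$, any $k$ commuting contractive projections satisfy
\begin{equation}\label{eq:2k}
\|(1-P_1)\cdots(1-P_k)\|\le2^k-1/2.
\end{equation}
Otherwise there are unit vectors $x\in E$, $\xi\in E^*$ with $(-1)^{|I|}\Re\la P_Ix,\xi\ra>1/2$ for all $I$. Given signs $\epsilon_j$, put $I=\{j:\epsilon_j=1\}$. Applying the functional $(-1)^{|I|}P_I^*\xi$, we get $\|\sum\epsilon_jP_jx\|>k/2$. For large $k$ this contradicts type $p>1$.

Put $D=\sum_{j\le N}(1-P_j)$. For $\zeta=e^{-z}$ the product in the lemma equals $e^{-zD}$. For $r\ge0$ the operator $e^{-rD}$ is a convex combination of the projections $P_I$. So (\ref{eq:2k}) gives $\|(1-e^{-rD})^k\|\le2^k-1/2$. By the Neumann series, $1+e^{-rD}=2-(1-e^{-rD})$ has an inverse of norm at most $C_1=k2^k$.

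For real $y\ne0$ and $r=\pi/|y|$ we have
$$
1+e^{-rD}=(D+iy)\int_0^re^{-s(D+iy)}\,ds.
$$
Hence $\|(D+iy)^{-1}\|\le\pi C_1/|y|$. Also $\|(D+z)^{-1}\|\le1/\Re z$ for $\Re z>0$. These estimates give $\|(D+z)^{-1}\|\le C_2/|z|$ in a sector wider than the right half-plane. The usual Cauchy integral then gives $\|e^{-zD}\|\le C$ in a sector $|\arg z|<\theta$, with $C$, $\theta$ depending only on $C_1$. The image of this sector under $z\mapsto e^{-z}$ contains $(0,1)$ and a punctured disk around $0$. Adding the point $0$, we get $\Omega$. \qed

\punct{The grading.}
For measurable $\phi:A\to[0,1]$, let $\frm(\phi)\in\Gamma$ be the image of $\phi\cdot\alpha$ under $a\mapsto(a,a,1)$. The operator $T_u(\frm(\phi))$ is multiplication by $\phi$. So $\frm(\phi)\frm(\psi)=\frm(\phi\psi)$, and $\frm$ is continuous for the weak topology of $L^2$.

\begin{lemma}\label{l:holo}
For each measurable $Y\subset A$ the function
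$$
R_Y(s)=\rho\bigl(\frm(s1_Y+1_{A\setminus Y})\bigr),\qquad 0\le s<1,
$$
extends to a holomorphic function on $\Omega$.
\end{lemma}

{\sc Proof.} Split $Y$ into sets $Y_1,\dots,Y_N$ of equal measure. The operators $P_j=\rho(\frm(1_{A\setminus Y_j}))$ are commuting contractive projections. Remove each $Y_j$ from $A$ independently with probability $1-s$, and let $\phi_N$ be the indicator of the remaining set. Its expectation is $s1_Y+1_{A\setminus Y}$, and
\begin{equation}\label{eq:random}
\mathbb E\,\rho(\frm(\phi_N))=\prod_j\bigl(P_j+s(1-P_j)\bigr).
\end{equation}
For $f\in L^2$ the variance of $\int f\phi_N\,d\alpha$ is at most $\sum_j|\int_{Y_j}f\,d\alpha|^2\le\|f\|_2^2/N$. Hence $\phi_N$ converges in probability to its expectation in the weak topology, which is metrizable on bounded sets. By bounded convergence, (\ref{eq:random}) tends weakly to $R_Y(s)$. The polynomials (\ref{eq:random}) are uniformly bounded on $\Omega$ by Lemma \ref{l:pisier}. It remains to apply the Vitali theorem to their matrix elements. \qed

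{\sc Proof of Theorem \ref{th:banach}.a.} The elements $s\one$ are central in $\Gamma$. Define $Q_n$ by the Taylor expansion at $0$:
$$
\rho(s\one)=R_A(s)=\sum_{n\ge0}s^nQ_n.
$$
These operators commute with $\rho$. The identity $R_A(s)R_A(s')=R_A(ss')$ gives $Q_nQ_m=\delta_{nm}Q_n$. By analytic continuation, $\rho(s\one)=s^n$ on $E_n=Q_nE$ for all $s\in[0,1]$.

If $Q_nx=0$ for all $n$, then $R_A(s)x=0$ on $[0,1)$. Letting $s\to1$, we get $x=0$. In the same way, a functional vanishing on all $E_n$ is zero. \qed

We call $\rho$ {\it homogeneous of degree $n$} if $\rho(s\one)=s^n$. In degree $0$ we have $\rho(g)=\rho(g)\rho(0)=\rho(0)=1$. In this case we put $V_0=E_0$, and all our statements are trivial. Below $n\ge1$.

\punct{Polynomiality.}

\begin{theorem}\label{th:poly}
Let $\rho$ be homogeneous of degree $n$.

{\rm a)} There is a unique symmetric $n$-linear map $\Lambda:\cA^n\to\cB_\rho$ such that $\Lambda(\frP,\dots,\frP)=n!\,\rho(\frP)$ for $\frP\in\Gamma$. It is bounded and jointly weakly continuous on $\Gamma^n$.

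{\rm b)} We have
\begin{equation}\label{eq:product}
\Lambda(\frP_1,\dots,\frP_n)\,\Lambda(\frQ_1,\dots,\frQ_n)=
\sum_{\sigma\in S_n}\Lambda(\frP_1\frQ_{\sigma(1)},\dots,\frP_n\frQ_{\sigma(n)}).
\end{equation}
\end{theorem}

{\sc Proof.} Extend $\rho$ to $\cA_+$ by $\rho(c\frP)=c^n\rho(\frP)$. This is consistent and multiplicative. We claim that, for any $\frP_1,\dots,\frP_m\in\cA_+$, the function $\rho(\sum s_i\frP_i)$ is a homogeneous polynomial of degree $n$ in $s_i\ge0$. We may assume that $\frP_i\in\Gamma$.

Split $A$ into sets $Y_1,\dots,Y_m$ of measure $1/m$, and put $\phi_s=\sum s_i1_{Y_i}$. By Lemma \ref{l:holo}, $\rho(\frm(\phi_s))=\prod R_{Y_i}(s_i)$ is given by a convergent power series for small $s$. This function is homogeneous of degree $n$, so the series has only terms of degree $n$.

Choose bijections $\theta_i:A\to Y_i$ with derivative $1/m$. Let $\fra_i$ be the image of $\alpha$ under $a\mapsto(a,\theta_i(a),1)$. Let $\frb_i\in\Gamma$ be the image of $\alpha|_{Y_i}$ under $a\mapsto(a,\theta_i^{-1}(a),1)$. Then
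$$
T_u(\fra_i)f=f\circ\theta_i,\qquad T_u(\frb_i)f=1_{Y_i}\cdot(f\circ\theta_i^{-1}),
$$
and therefore $\fra_i\frm(\phi_s)\frb_j=\delta_{ij}s_i\one$. The measure $\frA=\frac1m\sum\fra_i$ has both marginals equal to $\alpha$, so $\frA\in\Gamma$. The measure $\frB=\frac1m\sum\frb_i\frP_i$ lies in $\Gamma$ by convexity. We get
$$
\rho\Bigl(\sum s_i\frP_i\Bigr)=m^{2n}\rho(\frA)\,\rho(\frm(\phi_s))\,\rho(\frB).
$$
This proves the claim for small $s$, and hence for all $s$ by homogeneity.

Let $\Lambda(\frP_1,\dots,\frP_n)$ be the coefficient of $s_1\cdots s_n$ in $\rho(\sum s_i\frP_i)$. It is symmetric and positively homogeneous in each argument, and it equals $n!\,\rho$ on the diagonal. It is additive in each argument: use the claim for $m=n+1$ and set two variables equal. So it extends multilinearly to $\cA$. Uniqueness and the other assertions of a) follow from the polarization formula
\begin{equation}\label{eq:polar}
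\Lambda(\frP_1,\dots,\frP_n)=n^n\sum_{I\subset\{1,\dots,n\}}(-1)^{n-|I|}\rho\Bigl(\frac1n\sum_{i\in I}\frP_i\Bigr).
\end{equation}
To get b), compare the coefficients of $s_1\cdots s_nr_1\cdots r_n$ in
$\rho(\sum s_i\frP_i)\rho(\sum r_j\frQ_j)=\rho(\sum s_ir_j\frP_i\frQ_j)$. \qed

\section{The symbol of a representation}

In this section $\rho$ is homogeneous of degree $n\ge1$ and $E$ is admissible.

\punct{Definition.}
Let $\mu$ be a positive measure on $\R^\times$ with finite mass and finite first moment. For $M,N\subset A$ with $\alpha(N)>0$, put
$$
\fre(M,N;\mu)=\alpha(N)^{-1}\cdot\alpha|_M\times\alpha|_N\times\mu\ \in\cA_+ .
$$
We omit $\mu$ when it is the point mass $\delta_1$. This element lies in $\Gamma$ if $\int d\mu\le1$ and $\alpha(M)\int t\,d\mu\le\alpha(N)$. Its transform $T_u$ sends $f$ to the function $1_M$, multiplied by $\int t^ud\mu$ and by the mean of $f$ over $N$. Hence
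$$
\fre(M,N;\mu)\,\fre(M',N';\nu)=\frac{\alpha(N\cap M')}{\alpha(N)}\,\fre(M,N';\mu*\nu).
$$

Fix a partition of $A$ into sets $X_1,\dots,X_n$ of measure $1/n$. Put $\fre_{ij}(\mu)=\fre(X_i,X_j;\mu)$ and $\fre_{ij}=\fre_{ij}(\delta_1)$. Define
$$
\pi(d(t)w_\sigma)=\Lambda\bigl(\fre_{1\sigma(1)}(\delta_{t_1}),\dots,\fre_{n\sigma(n)}(\delta_{t_n})\bigr),
\qquad e=\Lambda(\fre_{11},\dots,\fre_{nn}).
$$
When two such operators are multiplied by (\ref{eq:product}), only one term survives. This gives $\pi(x)\pi(y)=\pi(xy)$ for $x,y\in W_n$. So $e=\pi(1)$ is a projection, and $W_n$ acts in $V=eE$. By Theorem \ref{th:poly} this action is locally bounded and weakly continuous. Since $W_n$ is locally compact, it is strongly continuous. We call the representation $\pi$ in $V$ the {\it symbol} of $\rho$.

\punct{Recovering a representation from its symbol.}

\begin{lemma}
For $\frP\in\Gamma$ we have, with weakly convergent integrals,
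\begin{equation}\label{eq:master}
e\rho(\frP)e=n^n\sum_{\sigma\in S_n}\int\pi(d(t)w_\sigma)\prod_id\frp[X_i\times X_{\sigma(i)}](t_i).
\end{equation}
\end{lemma}

{\sc Proof.} We have $\fre_{ii}\frP\fre_{jj}=n\,\fre_{ij}(\frp[X_i\times X_j])$. Applying (\ref{eq:product}) twice, we get
$$
e\rho(\frP)e=\sum_\sigma\Lambda\bigl(\fre_{11}\frP\fre_{\sigma(1)\sigma(1)},\dots,\fre_{nn}\frP\fre_{\sigma(n)\sigma(n)}\bigr).
$$
So it suffices to show that
$$
\Lambda\bigl(\fre_{1\sigma(1)}(\mu_1),\dots,\fre_{n\sigma(n)}(\mu_n)\bigr)=\int\pi(d(t)w_\sigma)\prod_i d\mu_i(t_i).
$$
For finitely supported $\mu_i$ this is multilinearity. Weak continuity extends it to compactly supported $\mu_i$. Since $\fre_{ij}(\delta_t)/\max(1,t)\in\Gamma$, the norm of the integrand is at most $C\prod\max(1,t_i)$. The general case follows by truncation and dominated convergence. \qed

\begin{lemma}\label{l:cyclic}
Each $x\in E$ lies in the closed span of the vectors $\rho(g)e\rho(h)x$, where $g,h\in G$. In particular, $\rho(G)V$ spans a dense subspace of $E$, and $x=0$ whenever $e\rho(h)x=0$ for all $h$.
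\end{lemma}

{\sc Proof.} This closed span is weakly closed, so it contains $\cB_\rho\,e\,\cB_\rho x$. Let $\frt_m=\sum_Y\fre(Y,Y)$, where $Y$ runs over the dyadic intervals of length $2^{-m}$. The operators $T_u(\frt_m)$ are conditional expectations, so $\frt_m\to\one$ in $\Gamma$. Hence $\rho(\frt_m)x\to x$ weakly.

By multilinearity, $n!\,\rho(\frt_m)$ is a sum of operators $\Lambda(\fre(Y_1,Y_1),\dots,\fre(Y_n,Y_n))$, where the intervals $Y_i$ may repeat. By (\ref{eq:product}) such an operator equals
$$
\Lambda\bigl(\fre(Y_1,X_1),\dots,\fre(Y_n,X_n)\bigr)\;e\;\Lambda\bigl(\fre(X_1,Y_1),\dots,\fre(X_n,Y_n)\bigr).
$$
So it belongs to $\cB_\rho\,e\,\cB_\rho$. \qed

\begin{proposition}\label{pr:corr}
{\rm a)} The map $H\mapsto eH$ is a bijection from closed $G$-invariant subspaces of $E$ to closed $W_n$-invariant subspaces of $V$.

{\rm b)} Two representations of degree $n$ with isomorphic symbols are Naimark equivalent.

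{\rm c)} $\rho$ is completely irreducible if and only if $\pi$ is finite-dimensional and irreducible.
\end{proposition}

{\sc Proof.} a) The operators $\pi(x)$ lie in $\cB_\rho$, so $eH=H\cap V$ is closed and invariant. It generates $H$ by Lemma \ref{l:cyclic}. Conversely, let $V'\subset V$ be closed and invariant, and let $H$ be the closed span of $\rho(G)V'$. Then $eH=V'$ by (\ref{eq:master}).

b) Let $J:V\to V'$ be an isomorphism between the symbols of $\rho$ and $\rho'$. Let $\Delta\subset E\oplus E'$ be the closed span of the pairs $(\rho(g)v,\rho'(g)Jv)$. By (\ref{eq:master}), each $(x,x')\in\Delta$ satisfies $Je\rho(h)x=e'\rho'(h)x'$ for all $h$. By Lemma \ref{l:cyclic}, $x=0$ if and only if $x'=0$, and both projections of $\Delta$ are dense.

c) Let $\pi$ be finite-dimensional and irreducible. By the Burnside theorem, $\cB_\rho$ contains all operators $x\mapsto\la ex,\xi\ra v$ with $v\in V$, $\xi\in E^*$. By Lemma \ref{l:cyclic} and reflexivity, the vectors $\rho(g)v$ and the functionals $\rho(h)^*e^*\xi$ span dense subspaces of $E$ and $E^*$. So $\cB_\rho$ contains all operators of finite rank, and hence all bounded operators.

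Conversely, let $\rho$ be completely irreducible. Then $V\ne0$ by Lemma \ref{l:cyclic}. By (\ref{eq:master}), the span of $\pi(W_n)$ is weakly dense in the algebra of all operators in $V$. The group algebra of the abstract group $W_n$ is free of rank $N=n!$ over that of the diagonal subgroup. So it embeds in the $N\times N$ matrices over a commutative ring. By the Amitsur--Levitzki theorem it satisfies the standard identity of degree $2N$. This identity is multilinear, so it passes to the weak closure. Matrices of order $N+1$ do not satisfy it. Hence $\dim V\le N$, and $\pi$ is irreducible. \qed

\punct{Growth of the symbol.}

\begin{proposition}\label{pr:growth}
If $E$ has type $p$ and cotype $q$, then
$$
\|\pi(d(t))\|\le C\prod_i\max(t_i^{1/p},t_i^{1/q}).
$$
In particular, $\pi$ is moderate.
\end{proposition}

{\sc Proof.} For $\frP\in\cA$ concentrated on $X_1\times X_1\times\R^\times$, put $\Lambda_1(\frP)=\Lambda(\frP,\fre_{22},\dots,\fre_{nn})$. This map is linear, and it is multiplicative by (\ref{eq:product}). Let $c$ bound its norm on elements of $\Gamma$. Put $D(t)=\Lambda_1(\fre_{11}(\delta_t))=\pi(d(t,1,\dots,1))$.

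Split $X_1$ into sets $Y_1,\dots,Y_N$ of equal measure. For $v\in V$ put $x_k=\Lambda_1(\fre(Y_k,X_1))v$. The elements $\fre(Y_k,X_1;\delta_N)$ and $\fre(X_1,Y_k;\delta_{1/N})$ lie in $\Gamma$. Their images under $\Lambda_1$ send $D(1/N)v$ to $x_k$ and back. Hence
$$
c^{-1}\|D(1/N)v\|\le\|x_k\|\le c\,\|D(1/N)v\|.
$$
Given signs $\epsilon_k$, let $Y_\pm$ be the union of the $Y_k$ with $\epsilon_k=\pm1$. Then
$$
\sum\epsilon_kx_k=\Lambda_1\bigl(\fre(Y_+,X_1)-\fre(Y_-,X_1)\bigr)v,\qquad
v=\Lambda_1\bigl(\frm(1_{Y_+})-\frm(1_{Y_-})\bigr)\sum\epsilon_kx_k .
$$
So $\|v\|/(2c)\le\|\sum\epsilon_kx_k\|\le2c\|v\|$. The type and cotype inequalities now give
$$
\|v\|\le CN^{1/p}\|D(1/N)v\|,\qquad N^{1/q}\|D(1/N)v\|\le C\|v\|,
$$
with $C$ independent of $N$ and $v$. Thus $\|D(N)\|\le CN^{1/p}$ and $\|D(1/N)\|\le CN^{-1/q}$ on $V$. Since $D$ is a locally bounded group, this gives the required estimate for all $D(t)$. The other coordinates are obtained by conjugation with the operators $\pi(w_\sigma)$. \qed

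\section{Models. Proofs of the theorems}

\punct{The symbol of $T_\pi$.}
Let $\pi$ be a moderate representation of $W_n$ in $V$. A {\it box} is a set $M_1\times\dots\times M_n\subset A^n$. A {\it step function} is a finite sum of functions $1_B\cdot v$, where $B$ is a box and $v\in V$. A {\it model} of $\pi$ is an admissible space $E$ of equivariant functions such that

\smallskip
--- $E$ is continuously embedded in $L^1(A^n;V)$;

--- the equivariant step functions form a dense subspace of $E$;

--- formula (\ref{eq:Tpi}) defines a representation of $G$ in $E$.
\smallskip

Put $X=X_1\times\dots\times X_n$. For $v\in V$, let $F_v$ be the function equal to $\pi(w_\kappa)v$ on $w_\kappa X$ for each $\kappa\in S_n$, and to $0$ elsewhere.

\begin{lemma}\label{l:model}
In any model, $T_\pi$ is homogeneous of degree $n$. The map $v\mapsto F_v$ is an isomorphism from $\pi$ onto its symbol.
\end{lemma}

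{\sc Proof.} Let $F$ be an equivariant step function, $B$ a box, and $\xi\in V^*$. Then for $\frP\in\Gamma$
\begin{equation}\label{eq:model}
\int_B\la T_\pi(\frP)F,\xi\ra\,d\alpha^n=
\int1_B(a)\,\la\pi(d(t))F(b),\xi\ra\prod_{i=1}^nd\frP(a_i,b_i,t_i).
\end{equation}
Indeed, on $G$ this is (\ref{eq:Tpi}). Both sides are continuous on $\Gamma$, the right side by (\ref{eq:moderate}) and (\ref{eq:cont}). The functionals on the left separate the points of $E$, so $T_\pi(s\one)=s^n$.

By polarization, $\Lambda(\frP_1,\dots,\frP_n)F$ is given by the same formula with the measure $\sum_\kappa\prod_id\frP_{\kappa(i)}(a_i,b_i,t_i)$. Take $\frP_j=\fre_{j\sigma(j)}(\delta_{t_j})$, and let $v$ be the mean of $F$ over $X$. The term indexed by $\kappa$ is a function supported on $w_\kappa X$. There it equals the operator $\pi(w_\kappa d(t)w_\kappa^{-1})$ applied to the mean of $F$ over $w_\kappa w_\sigma X$. This mean is $\pi(w_\kappa w_\sigma)v$. Hence
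$$
\Lambda\bigl(\fre_{1\sigma(1)}(\delta_{t_1}),\dots,\fre_{n\sigma(n)}(\delta_{t_n})\bigr)F=F_{\pi(d(t)w_\sigma)v}.
$$
The map $v\mapsto F_v$ is bounded by the closed graph theorem. It is bounded below because $E$ embeds in $L^1$. So the last formula holds for all $F\in E$, and the lemma follows. \qed

\punct{Construction of models.}\label{ss:models}
Note that $g_j\to\one$ implies $g_j(a)\to a$ and $g_j'\to1$ in measure. Recall also that, in $L^r$ with $r<\infty$, local convergence in measure together with convergence of norms implies convergence in norm.

\smallskip
{\sc Example 1.} The space of $U_\tau$ is a model of $|\det|^{1/2}\tau$. Strong continuity follows from the remarks just made, applied to the functions $f(a)v\in L^2(A^n;V)$ with continuous $f$. Density of equivariant step functions follows by averaging over $S_n$.

\smallskip
{\sc Example 2.} For $u\in\C^n$ and an irreducible representation $\lambda$ of $S_u$, let $\pi_{u,\lambda}$ be the action of $W_n$ by right shifts on the functions $\psi:W_n\to Z$ with
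$$
\psi(d(t)wx)=\prod_it_i^{u_i}\cdot\lambda(w)\psi(x)\qquad(w\in S_u).
$$
By the Clifford--Mackey theory, these are all the finite-dimensional irreducible representations of $W_n$, and the pair $(u,\lambda)$ is unique up to $S_n$-conjugacy. Those with all $\Re u_j=0$ exhaust the irreducible unitary representations.

Let $0<\Re u_j<1$. To a function $f$ in the space of $T_{u,\lambda}$ assign the equivariant function $F$ with $F(a)(w_\sigma)=f(w_\sigma a)$. This correspondence preserves step functions and transforms $T_{u,\lambda}$ into $T_{\pi_{u,\lambda}}$. So the space of $T_{u,\lambda}$ is a model of $\pi_{u,\lambda}$.

\begin{lemma}\label{l:exists}
Every moderate representation $\pi$ in an admissible space $V$ has a model.
\end{lemma}

{\sc Proof.} We use the Maharam extension \cite{Mah}. This is the space $\wt A=A\times\R^\times$ with the measure $t^{-2}d\alpha\,dt$. The transformations $(a,t)\mapsto(g(a),tg'(a))$ preserve this measure. By the remarks above, applied to $C_c(\wt A)$, the resulting action of $G$ in $L^r(\wt A)$ is strongly continuous for $1<r<\infty$.

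With $\epsilon$ from (\ref{eq:moderate}), choose $1<r<1/(1-\epsilon)$ and $1/\epsilon<r'<\infty$. Then $t^{1-\epsilon}1_{t>1}\in L^r(\wt A)$ and $t^\epsilon1_{t\le1}\in L^{r'}(\wt A)$. For a Banach space $Y$ put
$$
\cK(Y)=L^r(\wt A;Y)+L^{r'}(\wt A;Y),
$$
normed as a quotient of the direct sum. If $Y$ is admissible, so is $\cK(Y)$. Thus the iterate $\cK^n(V)$ is an admissible space of locally integrable functions $\wt A^n\to V$. The diagonal action of $G$ in it is isometric. It is strongly continuous, because the products $f_1\otimes\dots\otimes f_n\otimes v$ with $f_i\in C_c(\wt A)$ span a dense subspace.

For $F:A^n\to V$ put $\wt F(a,t)=\pi(d(t))F(a)$. The map $F\mapsto\wt F$ transforms $T_\pi$ into the diagonal action. Let $F$ be a step function. On each of the $2^n$ regions defined by the conditions $t_i>1$ or $t_i\le1$, the function $\wt F$ has a finite mixed norm with exponents from $\{r,r'\}$, by (\ref{eq:moderate}). Hence $\wt F\in\cK^n(V)$. Restriction to $t\in[1,2]^n$ gives $\|F\|_{L^1}\le C\|\wt F\|$.

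Let $E$ be the closure in $\cK^n(V)$ of the functions $\wt F$, where $F$ is an equivariant step function. By the last inequality, each element of $E$ is $\wt F$ for a unique equivariant $F\in L^1(A^n;V)$, and this embedding is continuous. The dense subgroup $G^0$ preserves equivariant step functions. So $E$ is $G$-invariant, and it is a model. \qed

\punct{Proof of Theorem \ref{th:banach}.}
Part a) was proved in \S3. The symbol $\pi_n$ of $\rho|_{E_n}$ is moderate by Proposition \ref{pr:growth}. By Lemmas \ref{l:exists} and \ref{l:model}, every moderate $\pi$ in an admissible space is the symbol of $T_\pi$ in some model. This is c). Now b) follows from Proposition \ref{pr:corr}. \qed

\punct{Proof of Theorem \ref{th:unitary}.}
a) The operators $\rho(s\one)$ are self-adjoint. So the projections $Q_n$ are orthogonal, and $E=\bigoplus E_n$. We may therefore assume that $\rho$ has degree $n\ge1$.

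We have $\fre_{ij}(\delta_t)^\star=t\,\fre_{ji}(\delta_{1/t})$. By Proposition \ref{pr:extension} and (\ref{eq:polar}),
$$
\pi(x)^*=|\det x|\,\pi(x^{-1}),\qquad x\in W_n.
$$
Thus $e$ is an orthogonal projection, and $\tau=|\det|^{-1/2}\pi$ is unitary. The same applies to the projection $e$ of $U_\tau$. The map $Jv=(n^n/n!)^{1/2}F_v$ is an isometry into the space of $U_\tau$. By Lemma \ref{l:model} it identifies $\pi$ with the symbol of $U_\tau$. Formula (\ref{eq:master}) gives
$$
\la\rho(g)v,v'\ra=\la U_\tau(g)Jv,Jv'\ra\qquad(g\in G,\ v,v'\in V).
$$
Both $V$ and $JV$ are cyclic by Lemma \ref{l:cyclic}. Hence $\rho(g)v\mapsto U_\tau(g)Jv$ extends to a unitary equivalence.

b) An intertwining operator for $G$ also intertwines the extensions to $\Gamma$. So it intertwines the projections $Q_n$ and, by (\ref{eq:polar}), the symbols. By Lemma \ref{l:model} it restricts to a bounded sequence of intertwining operators $\tau_n\to\tau_n'$. By Lemma \ref{l:cyclic} it is determined by this sequence. Conversely, any such sequence, applied to values of functions, gives an intertwining operator with these restrictions.

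c) By b), the commutant of $\bigoplus U_{\tau_n}$ is $*$-isomorphic to the product of the commutants of the $\tau_n$. These are of type I, because $W_n$ has an abelian subgroup of finite index. The representation is irreducible exactly when one $\tau_n$ is irreducible and the others vanish. It remains to use Example 2 of Subsection \ref{ss:models}. \qed

\punct{Proof of Theorem \ref{th:irreducible}.}\label{ss:irr}
Let $\rho$ be completely irreducible. The projections $Q_n$ commute with $\cB_\rho$, so they are scalar. Hence $\rho$ is homogeneous. By Proposition \ref{pr:corr}.c its symbol is some $\pi_{u,\lambda}$. Each $t^{u_j}$ is an eigenvalue of $\pi_{u,\lambda}(d(t,1,\dots,1))$. So Proposition \ref{pr:growth} gives $1/q\le\Re u_j\le1/p$. By Lemma \ref{l:model} and Proposition \ref{pr:corr}.b, $\rho$ is Naimark equivalent to $T_{u,\lambda}$.

Conversely, for such $u$ all the exponents $r_j$ lie in $[p,q]$. So the space (\ref{eq:mixed}) is reflexive of type $p$ and cotype $q$. By Proposition \ref{pr:corr}, $T_{u,\lambda}$ is completely irreducible, and conjugate pairs give Naimark equivalent representations.

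Finally, let $\Delta$ be the graph of a Naimark equivalence between $T_{u,\lambda}$ and $T_{u',\lambda'}$, of degrees $n$ and $n'$. It is invariant under $s\one$, which acts as $s^n\oplus s^{n'}$. Hence $n=n'$. Apply Proposition \ref{pr:corr}.a to the direct sum. We find that $(e\oplus e')\Delta\subset\Delta$ is a nonzero invariant subspace of $\pi_{u,\lambda}\oplus\pi_{u',\lambda'}$, and it has zero intersection with each summand. So the two irreducible symbols are isomorphic. \qed

\punct{Proof of Proposition \ref{pr:exotic}.}
Fix a non-integer $c>0$ and put
$$
\chi(\frP)=\la T_{1/2}(\frP)1,1\ra^c=\Bigl(\int t^{1/2}\,d\frP\Bigr)^c.
$$
This is a continuous function on a compact semigroup with separately continuous product. Hence it is weakly almost periodic on $G$. Every continuous weakly almost periodic function on a topological group is a matrix element of an isometric representation in a reflexive space \cite{M2}. So $\chi(g)=\la\rho(g)x,\xi\ra$ for such a representation $\rho$.

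Pass to the closed span of $\rho(G)x$, and then to its quotient by the common kernel of the functionals $\rho(g)^*\xi$. In the resulting reflexive space $E$, the orbits of $x$ and $\xi$ span dense subspaces of $E$ and $E^*$. By continuity, $\chi(\frP)=\la\rho(\frP)x,\xi\ra$ on $\Gamma$. For $g,h\in G$ we have
$$
\chi(g\,\fre(A,A)\,h)=\chi(g)\chi(h),\qquad \chi(g\,(s\one)\,h)=s^c\chi(gh).
$$
The first identity shows that $\rho(\fre(A,A))$ is the operator $y\mapsto\la y,\xi\ra x$. So $\cB_\rho$ contains all operators of finite rank, and $\rho$ is completely irreducible. The second identity gives $\rho(s\one)=s^c$.

Suppose that $\rho$ is Naimark equivalent to a representation $\rho'$ in an admissible space. The graph of the equivalence is invariant under $s\one$, so $\rho'(s\one)=s^c$. This function is not holomorphic at $0$, which contradicts Lemma \ref{l:holo}. \qed

\end{document}
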